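\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\kl}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title{Stability of Mean-Field Variational Inference\\ Beyond Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the stability of mean-field variational inference (MFVI) for weakly interacting targets is governed by the logarithmic Sobolev inequality. No convexity, symmetry or pairwise structure is assumed. Let $\delta$ measure the interaction of one coordinate with the rest of a $d$-dimensional system. If the target satisfies a logarithmic Sobolev inequality and $\delta\ll d^{-1/4}$, then the mean-field equations have a unique solution, this solution is Lipschitz in the target with a dimension-free constant, and coordinate ascent converges linearly from any initialization. Moreover, the derivative of the MFVI optimizer reproduces the sensitivity of the exact target, which justifies linear response variational Bayes in high dimensions. The threshold $d^{-1/4}$ is sharp: above it, uniqueness can fail for targets that are exponentially close to a Gaussian. Conversely, when the interaction is bounded in Hilbert--Schmidt norm, stability of MFVI implies a dimension-free logarithmic Sobolev inequality. In the usual mean-field scaling, the variational posterior is therefore stable if and only if the exact posterior is.
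\end{abstract}

\section{Introduction}

Let $\pi(\mathrm dx)\propto e^{-V(x)}\dd x$ be a probability measure on $\R^d$. Mean-field variational inference replaces $\pi$ by a product measure
\begin{equation}\label{eq:MFVI}
\nu^*\in\operatorname*{argmin}_{\nu\in\mathcal P(\R)^{\otimes d}}\kl{\nu}{\pi}.\tag{MFVI}
\end{equation}
For $\alpha$-strongly convex $V$, the optimizer is unique by a theorem of Lacker, Mukherjee and Yeung \cite{LMY}. Sheng, Wu, Gonz\'alez-Sanz and Nutz \cite{SWGN} proved that it is also stable. If $\tilde\nu$ is the optimizer for a second strongly convex potential $\tilde V$, then
\begin{equation}\label{eq:stab}
\cW_2(\tilde\nu,\nu^*)\le K\,\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu)}
\end{equation}
with $K=1/\alpha$. They further characterized the derivative of the optimizer, and they suggested in \cite[Section~4.2]{SWGN} that a condition resembling the logarithmic Sobolev inequality (LSI) might take the place of convexity.

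For the exact target, the picture is well understood. When $V$ has a bounded Hessian, the bound
\begin{equation}\label{eq:exact}
\cW_2(\tilde\pi,\pi)\le K\,\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\pi)}\qquad\text{for all }\tilde\pi\propto e^{-\tilde V}
\end{equation}
is equivalent to an LSI \cite{OV}. Anyone who uses $\nu^*$ in place of a Bayesian posterior thus faces two questions. Is the approximation stable exactly when the posterior is? And are the sensitivities computed from $\nu^*$ those of the posterior? The present paper answers both questions for weakly interacting targets, and it determines how weak the interaction must be for an LSI to yield stability.

Most quantitative results on MFVI rest on convexity. This includes the convergence theorems for coordinate ascent \cite{AL,LZ} and the projected LSI of Lacker \cite{Lacker}, who points out that this inequality and the usual LSI cannot be deduced from one another. Without convexity, \cite{BPY,CCP} obtain contraction of coordinate ascent from conditions on the interaction at a fixed point. The bounds in \cite{NV} allow nonconvex potentials at the price of an additive error, and they do not give uniqueness. Concerning the second question, linear response variational Bayes \cite{GBJ} estimates posterior covariances by differentiating the variational means. Its justification in \cite{GBJ} takes the accuracy of those means under perturbations as a hypothesis.

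A related literature studies exchangeable particle systems. Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} showed that a uniform LSI implies a Polyak--\L ojasiewicz inequality for the limiting free energy, and conjectured the converse. Uniform LSIs under conditions on the free energy are proved in \cite{Wang,BBD}. Monmarch\'e \cite{Mon} establishes an equivalence for a class of systems and shows that uniqueness of the minimizer is needed. Posterior distributions are rarely exchangeable. In our setting there is in general no limiting free energy, and $\kl{\nu^*}{\pi}$ may tend to infinity.

\paragraph{Methodology}
Let $\delta$ bound the Euclidean norm of each row of the off-diagonal Hessian of $V$, and let $\Delta\le\delta\sqrt d$ be the corresponding Frobenius-type bound. For a vector field $S(x)=(S_1(x_1),\dots,S_d(x_d))$, consider
\[
\Gamma(S,S)=\sum_i (S_i')^2+\langle S,\nabla^2V\,S\rangle .
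\]
The average of this function under $\nu^*$ is the second variation of \eqref{eq:MFVI}. Up to a change of variables, it is the bilinear form of \cite{SWGN}, where convexity makes the integrand positive. Its average under $\pi$ is the integrated Bochner form, which is positive under a Poincar\'e inequality. We compare the two averages. The relevant fields $S$ are generated by the interaction, so they are spread over many coordinates, and this makes $\Gamma(S,S)$ Lipschitz with constant of order $\delta$. The two measures are at Wasserstein distance of order $\Delta$. Positivity therefore passes from $\pi$ to $\nu^*$ when $\delta\Delta$ is small.

\paragraph{Results}
Theorem~\ref{th:stable} proves \eqref{eq:stab} with $K=C/\alpha$ under an LSI with constant $\alpha$, provided that $\delta\Delta\le c\alpha^2$. The perturbed potential $\tilde V$ is arbitrary. Theorem~\ref{th:converse} is a converse: for interactions with bounded Hilbert--Schmidt norm, \eqref{eq:stab} implies an LSI. Theorem~\ref{th:response} shows that the derivative of the optimizer gives the true covariances of aggregate statistics up to an error $O(\delta\Delta)$. To our knowledge, this is new for general log-concave targets as well. Theorem~\ref{th:sharp} shows that uniqueness can fail once $\delta\Delta$ is a large constant, so that $\delta\asymp d^{-1/4}$ is the exact threshold. As applications, we treat Bayesian regression with non-log-concave priors and prove global linear convergence of coordinate ascent.

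\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. The main results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:app}. Sections~\ref{sec:lip}--\ref{sec:sharp} contain the proofs, which draw on three technical lemmas collected in Section~\ref{sec:tech}.

\subsection{Notation and Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $(t,x_{-i})$ for the vector $x$ with $i$-th entry replaced by $t$. The set of product measures with finite second moment is $\cQ$. The relative Fisher information is $I(\mu\,|\,\pi)=\int\|\nabla\log\frac{\mathrm d\mu}{\mathrm d\pi}\|^2\dd\mu$.

We say that $\pi$ satisfies LSI$(\alpha)$ if $\kl\mu\pi\le I(\mu\,|\,\pi)/(2\alpha)$ for all $\mu$, or equivalently $\Ent_\pi(\varphi^2)\le\frac2\alpha\E_\pi\|\nabla\varphi\|^2$ for all $\varphi$. We use the following standard facts \cite{BGL,OV}. The LSI tensorizes, gives Gaussian concentration, and implies
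\begin{equation}\label{eq:OV}
\Var_\pi(\varphi)\le\frac{\E_\pi\|\nabla\varphi\|^2}\alpha,\qquad
\cW_2^2(\mu,\pi)\le\frac{2\,\kl\mu\pi}\alpha\le\frac{I(\mu\,|\,\pi)}{\alpha^2}.
\end{equation}
If $\nabla^2V\succeq-2L\,\mathrm I_d$ and $\mu,\pi$ have finite second moments, the HWI inequality states that
\begin{equation}\label{eq:HWI}
\kl\mu\pi\le\cW_2(\mu,\pi)\sqrt{I(\mu\,|\,\pi)}+L\,\cW_2^2(\mu,\pi).
\end{equation}
Together, these give the equivalence of \eqref{eq:exact} with an LSI. Rothaus' lemma states that $\Ent_\pi(\varphi^2)\le\Ent_\pi((\varphi-\E_\pi\varphi)^2)+2\Var_\pi(\varphi)$.

A measure $\nu\in\cQ$ with positive $C^1$ marginal densities is \emph{stationary} for a $C^1$ potential $V$ if it solves the mean-field equations
\[
-(\log\nu_i)'=b_i^\nu,\qquad\text{where}\quad b_i^\nu(t):=\int\partial_iV(t,x_{-i})\,\nu_{-i}(\mathrm dx_{-i}).
\]
If $V$ has a bounded Hessian, every optimizer in $\cQ$ is stationary, as one sees by minimizing over one marginal. If moreover $\pi$ has Gaussian tails, then an optimizer exists and every optimizer lies in $\cQ$. Indeed, the product measures form a weakly closed set, and the sublevel sets of $\kl\cdot\pi$ are weakly compact with bounded second moments.

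Fix $L\ge1$. We call $b\in C^1(\R)$ \emph{admissible} if
\[
|b'|\le L\qquad\text{and}\qquad b(t)-b(s)\ge\frac{t-s}L-L\quad\text{for all }t\ge s .
\]
The probability measure $m_b\propto\exp(-\int b)$ is then called admissible, with \emph{drift} $b$. It may have several modes. Averages of admissible functions are admissible. When all $b_i^\nu$ are admissible, we set
\[
\sT\nu=\bigotimes_i m_{b_i^\nu},\qquad r(\nu)=\cW_2(\nu,\sT\nu),\qquad\tilde I(\nu)=\sum_iI(\nu_i\,|\,(\sT\nu)_i).
\]
Thus $\nu$ is stationary if and only if $\sT\nu=\nu$. The quantity $\tilde I$ is the projected Fisher information of \cite{Lacker}.

\section{Main Results}\label{sec:main}

The strength of the interaction is measured by
\[
\delta_i=\sup_x\Big(\sum_{j\ne i}\partial_{ij}V(x)^2\Big)^{1/2},\qquad\Delta=\Big(\sum_i\delta_i^2\Big)^{1/2}.
\]

\begin{assumption}\label{ass}
The potential $V$ is $C^3$, and the following hold for some $L\ge1$ and $\delta>0$.
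\begin{itemize}
\item[(A1)] For all $i$ and $x$, the function $t\mapsto\partial_iV(t,x_{-i})$ is admissible.
\item[(A2)] For every $t\in\R^d$, the map $x\mapsto(\partial_iV(t_i,x_{-i}))_{i\le d}$ is $L$-Lipschitz on $\R^d$.
\item[(A3)] We have $\max_i\delta_i\le\delta$, and $\|\nabla^3V(x)[v,\cdot,\cdot]\|\le L(\|v\|_\infty+\delta\|v\|)$ for all $x,v\in\R^d$.
\end{itemize}
\end{assumption}

Condition (A1) confines each coordinate, and (A2) is a smoothness condition. Condition (A3) makes the interaction weak. It allows the Hessian to change by order one when a single coordinate moves by order one, but requires slow variation along spread-out directions. This excludes well-separated mixtures, where MFVI collapses onto a component \cite{SWG}. The constant $L$ may be large, so the collective effect of the interaction is not assumed to be small.

\begin{example}\label{ex}
Let the $v_i'$ be admissible with uniformly bounded second derivatives. The assumption holds for the following potentials, with $L$ independent of $d$.
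\begin{itemize}
\item[(a)] $V=\sum_iv_i(x_i)+\frac12\langle x,Ax\rangle$, where $A$ is symmetric with zero diagonal and bounded operator norm. Here $\delta$ is the largest row norm of $A$, and $\Delta=\|A\|_F$.
\item[(b)] $V=\sum_iv_i(x_i)+D^{-1}\sum_{i\sim j}w_{ij}(x_i,x_j)$ on any graph of maximal degree $D$, where the derivatives of $w_{ij}$ of orders one to three are uniformly bounded. Here $\delta\lesssim D^{-1/2}$ and $\delta\Delta\lesssim\sqrt d/D$.
\end{itemize}
\end{example}

\subsection{Lipschitz Stability}

\subsubsection{Sufficiency of the Logarithmic Sobolev Inequality}

\begin{theorem}\label{th:stable}
There are $c,C>0$ depending only on $L$ with the following property. Let Assumption~\ref{ass} hold, let $\pi$ satisfy {\rm LSI}$(\alpha)$ with $\alpha\le1$, and suppose that
\begin{equation}\label{eq:small}
\delta\Delta\le c\,\alpha^2 .
\end{equation}
Then $V$ has exactly one stationary measure $\nu^*$. It is the unique optimizer of \eqref{eq:MFVI}, and
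\begin{equation}\label{eq:error}
\cW_2(\nu,\nu^*)\le\frac C\alpha\,\cW_2(\nu,\sT\nu)\qquad\text{for all }\nu\in\cQ .
\end{equation}
If $\tilde\nu$ is stationary for any $C^1$ potential $\tilde V$, then
\[
\cW_2(\tilde\nu,\nu^*)\le\frac C\alpha\,\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu)} .
\]
\end{theorem}

Since $\Delta\le\delta\sqrt d$, condition \eqref{eq:small} holds whenever $\delta\le\sqrt c\,\alpha\,d^{-1/4}$. The usual mean-field scaling is $\delta\asymp d^{-1/2}$. Observe that the LSI is required only for $\pi$, and not for its tilts or for the perturbed target. Inequality \eqref{eq:error} also gives a stopping rule, as it bounds the distance to the global optimizer by the size of one parallel update.

\subsubsection{Necessity of the Logarithmic Sobolev Inequality}

We say that MFVI is \emph{$K$-stable} at $\pi$ if $\pi$ has an optimizer $\nu^*\in\cQ$ such that \eqref{eq:stab} holds for every $C^2$ potential $\tilde V$ with bounded Hessian and every optimizer $\tilde\nu\in\cQ$ of the target $\tilde\pi\propto e^{-\tilde V}$.

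\begin{theorem}\label{th:converse}
Let $\pi$ have finite second moment, and let $V\in C^2$ satisfy {\rm(A1)} and
\begin{equation}\label{eq:HS}
\sum_{i\ne j}J_{ij}^2\le L^2,\qquad J_{ij}:=\sup_x|\partial_{ij}V(x)|.
\end{equation}
If MFVI is $K$-stable at $\pi$, then $\pi$ satisfies {\rm LSI}$(\alpha)$ for some $\alpha>0$ depending only on $L$ and $K$.
\end{theorem}

No smallness is required here. Since \eqref{eq:HS} implies $\Delta\le L$, the two theorems combine as follows.

\begin{corollary}\label{co:equiv}
Let $(\pi_d)$ be targets with finite second moments satisfying Assumption~\ref{ass} and \eqref{eq:HS}, with $L$ fixed and $\delta\to0$ as $d\to\infty$. The following are equivalent, each being understood for all large $d$ and with a constant independent of $d$:
\begin{itemize}
\item[(i)] MFVI is stable at $\pi_d$;
\item[(ii)] the target $\pi_d$ is stable in the sense of \eqref{eq:exact};
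\item[(iii)] the target $\pi_d$ satisfies an LSI.
\end{itemize}
\end{corollary}

We do not know whether Theorem~\ref{th:converse} extends to the whole range \eqref{eq:small}.

\subsection{Differentiability and the Sensitivity of the Target}

Let $f(x)=\sum_if_i(x_i)$ with $f_i\in C^2(\R)$, and put $\theta_i=\|f_i'\|_\infty+\|f_i''\|_\infty$. We call $f$ \emph{spread} if $\sum_i\theta_i^2\le1$ and $\max_i\theta_i\le\delta$. Examples are linear statistics with small coefficients and normalized sums $d^{-1/2}\sum_if_0(x_i)$. Note that $\delta$ may be enlarged as long as \eqref{eq:small} holds. For the perturbed targets $\pi_t\propto e^{tf}\pi$, the exact sensitivity of a statistic $g$ is $\frac{\mathrm d}{\mathrm dt}\E_{\pi_t}g\,|_{t=0}=\Cov_\pi(f,g)$.

\begin{theorem}\label{th:response}
In the setting of Theorem~\ref{th:stable}, let $f$ and $g$ be spread, and let $\nu_t$ be any MFVI optimizer for $\pi_t$. Then $t\mapsto\E_{\nu_t}g$ is differentiable at $0$, and
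\[
\Big|\frac{\mathrm d}{\mathrm dt}\E_{\nu_t}g\,\Big|_{t=0}-\Cov_\pi(f,g)\Big|\le C_{L,\alpha}\,\delta\Delta .
\]
The derivative equals $\E_{\nu^*}\langle S,\nabla g\rangle$, where $S=(S_i(x_i))_{i\le d}$ is a bounded solution, with bounded first and second derivatives, of the system
\begin{equation}\label{eq:ODE}
-S_i''+b_i^{\nu^*}S_i'+\E_{\nu^*}\big[(\nabla^2V\,S)_i\,\big|\,X_i=\cdot\,\big]=f_i',\qquad i\le d .
\end{equation}
\end{theorem}

The plug-in estimate $\Cov_{\nu^*}(f,g)$ is typically wrong by order one, already for Gaussian targets in the mean-field scaling. The theorem shows that differentiating the optimizer removes this error. The system \eqref{eq:ODE} is the equation of \cite[Section~2.3]{SWGN}, written in the coordinates of $\nu^*$.

\subsection{Sharpness of the Threshold}

For strongly convex potentials, \cite{SWGN} needs no restriction on the interaction. Under an LSI, the restriction \eqref{eq:small} cannot be removed, even if each coordinate interacts arbitrarily weakly.

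\begin{theorem}\label{th:sharp}
There are absolute constants $L,C,c>0$ such that, for every $\delta\le c$ and $d\ge C\delta^{-4}$, some target $\pi$ on $\R^d$ has the following properties.
\begin{itemize}
\item[(i)] Assumption~\ref{ass} holds with parameters $L,\delta$, and $\delta\Delta\le C$.
\item[(ii)] It satisfies {\rm LSI}$(1/28)$ and is within total variation distance $e^{-1/\delta^2}$ of a Gaussian.
\item[(iii)] It has two MFVI optimizers at $\cW_2$-distance at least $1/(4\delta)$.
\end{itemize}
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Variational Bayesian Robustness}

Consider the linear model $y=\mathbf X\beta+\epsilon$ with $\epsilon\sim\mathcal N(0,\tau^{-1}\mathrm I_n)$ and product prior $\mathrm p\propto\exp(-\sum_iv(\beta_i))$. Assume that $v''$ and $v'''$ are bounded and that $v'$ is the sum of a nondecreasing function and a bounded one. This covers Student priors and finite location mixtures of Gaussians. Let the rows of $\mathbf X$ be independent $\mathcal N(0,\Sigma/n)$ vectors, where $\Sigma$ has eigenvalues bounded away from $0$ and $\infty$ and off-diagonal entries of order $1/d$.

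For $d=o(n)$, we have $\|\mathbf X^\top\mathbf X-\Sigma\|=O(\sqrt{d/n})$ in probability. The posterior is thus of the form of Example~\ref{ex}(a), with
\[
\delta^2=O(1/d+d/n),\qquad\delta\Delta=O(d^{-1/2}+d^{3/2}/n).
\]
Suppose that $d\to\infty$, $d=o(n^{2/3})$, and that the posterior satisfies LSI$(\alpha)$ with $\alpha$ fixed. Then Theorem~\ref{th:stable} applies with probability tending to one. The variational posterior is unique, and replacing $\mathrm p$ by any positive $C^1$ prior $\tilde{\mathrm p}$ gives
\[
\cW_2(\tilde\nu,\nu^*)\le\frac C\alpha\,\|\nabla\log\tilde{\mathrm p}-\nabla\log\mathrm p\|_{L^2(\tilde\nu)}
\]
for every stationary $\tilde\nu$ under the new prior. This extends the prior swapping bound of \cite{SWGN} to multimodal and heavy-tailed priors. By Theorem~\ref{th:response}, linear response also estimates the posterior covariances of spread statistics consistently. The scale $d\asymp n^{2/3}$ appears as well in the central limit theorems of \cite{LDM}, which assume a high-temperature condition.

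\subsection{Convergence of Coordinate Ascent}

Random-scan coordinate ascent draws $i$ uniformly and replaces $\nu_i$ by $(\sT\nu)_i$. Write $\mathcal E(\nu)=\kl\nu\pi-\kl{\nu^*}\pi$ for the excess of the objective.

\begin{corollary}\label{co:cavi}
In the setting of Theorem~\ref{th:stable}, the projected LSI $\mathcal E(\nu)\le C_L\alpha^{-2}\tilde I(\nu)$ holds on $\cQ$. From any $\nu^0\in\cQ$ with $\mathcal E(\nu^0)<\infty$, the iterates of random-scan coordinate ascent satisfy
\[
\E\,\mathcal E(\nu^k)\le\big(1-c_L\alpha^2/d\big)^k\,\mathcal E(\nu^0).
\]
\end{corollary}

\begin{proof}
Let $\mathcal G(\nu)=\kl\nu{\sT\nu}$ and $h=\log(\mathrm d\sT\nu/\mathrm d\pi)$. Then
\[
\mathcal E(\nu)=\mathcal G(\nu)-\kl{\nu^*}{\sT\nu}+\E_\nu h-\E_{\nu^*}h .
\]
We have $\|\nabla^2h\|\le3L$ and $\E_\nu[\partial_ih\,|\,X_i]=0$. Couple $X\sim\nu$ and $X^*\sim\nu^*$ optimally in each coordinate, independently across coordinates. Then $\E\langle\nabla h(X),X^*-X\rangle=0$, so $\E_\nu h-\E_{\nu^*}h\le\frac{3L}2\cW_2^2(\nu,\nu^*)$. By \eqref{eq:error} and Lemma~\ref{le:fields}(ii),
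\[
\mathcal E(\nu)\le C\alpha^{-2}\mathcal G(\nu)\le C\alpha^{-2}\tilde I(\nu).
\]
Updating coordinate $i$ lowers $\mathcal E$ by $\kl{\nu_i}{(\sT\nu)_i}$. The expected decrease in one step is therefore $\mathcal G(\nu)/d$.
\end{proof}

\section{Proof of Lipschitz Stability}\label{sec:lip}

A vector field is \emph{separable} if it has the form $S(x)=(S_i(x_i))_{i\le d}$. We say that it has \emph{size at most $\kappa$} if the numbers $\sigma_i=\|S_i\|_\infty+\|S_i'\|_\infty+\|S_i''\|_\infty$ satisfy $\sum_i\sigma_i^2\le\kappa^2$ and $\max_i\sigma_i\le\delta\kappa$. For separable $S,R$, define
\[
H_S=\sum_i(S_i\,\partial_iV-S_i'),\qquad\Gamma(S,R)=\sum_iS_i'R_i'+\langle S,\nabla^2V\,R\rangle .
\]

\subsection{Proof of Theorem~\ref{th:stable}}

In this subsection, $C$ depends only on $L$. Let $\nu^*$ be any stationary measure. One exists because $\pi$ has Gaussian tails. Fix $\nu\in\cQ$ and write $b_i^*=b_i^{\nu^*}$, $W=\cW_2(\nu,\nu^*)$ and $r=r(\nu)$.

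\emph{Step 1: Reduction to a neighborhood of $\pi$.} By \eqref{eq:OV} and Lemma~\ref{le:fields}(ii),(iii),
\begin{equation}\label{eq:apriori}
\cW_2(\sT\nu,\pi)\le\frac C\alpha(r+\Delta),\qquad\cW_2(\nu^*,\pi)\le\frac C\alpha\Delta .
\end{equation}
Hence $W\le C(r+\Delta)/\alpha$. This proves \eqref{eq:error} if $r\ge\Delta$. We may thus assume that $r<\Delta$, and then $W\le C\Delta/\alpha$.

\emph{Step 2: A path from $\nu^*$ to $\sT\nu$.} Put $u_i=b_i^\nu-b_i^*$ and $a_i=\|u_i\|_\infty$. Lemma~\ref{le:fields}(i) gives
\begin{equation}\label{eq:ai}
\max_ia_i\le\delta W,\qquad\sum_ia_i^2\le L^2W^2 .
\end{equation}
Let $U_i$ be a primitive of $u_i$, let $U(x)=\sum_iU_i(x_i)$, and let $\nu^s\propto e^{-sU}\nu^*$ for $s\in[0,1]$. The marginals of $\nu^s$ have the admissible drifts $b_i^s=b_i^*+su_i$, and $\nu^1=\sT\nu$. By Lemma~\ref{le:1d}(i), $\cW_2(\nu^s,\nu^*)\le CW$. Consequently
\begin{equation}\label{eq:close}
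\cW_2(\nu^s,\pi)\le C\Delta/\alpha,
\end{equation}
and the functions $e_i^s:=b_i^{\nu^s}-b_i^s$ satisfy $\|e_i^s\|_\infty\le C\delta W$.

Let $S_i^s$ be the function associated with $(b_i^s,U_i)$ in Lemma~\ref{le:1d}(ii). By \eqref{eq:ai}, the field $S^s$ has size at most $CW$. For smooth test functions $\zeta$,
\[
\frac{\mathrm d}{\mathrm ds}\E_{\nu^s}\zeta=-\Cov_{\nu^s}(U,\zeta)=-\E_{\nu^s}\langle S^s,\nabla\zeta\rangle .
\]
Thus $-S^s$ is a velocity field for the path, and the Benamou--Brenier formula \cite[Chapter~8]{AGS} yields
\begin{equation}\label{eq:BB}
\cW_2^2(\nu^*,\sT\nu)\le\int_0^1\E_{\nu^s}\|S^s\|^2\dd s .
\end{equation}

\emph{Step 3: Derivatives of the objective.} Let $\phi(s)=\kl{\nu^s}\pi$ and $h=\log(\mathrm d\nu^s/\mathrm d\pi)$. In this step, expectations are under $\nu^s$, a bar denotes centering, and we omit the superscript $s$ on $S$ and $e$. All integrands grow polynomially, so we may differentiate under the integral:
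\[
\phi'(s)=-\Cov(U,h),\qquad\phi''(s)=\Var(U)+\Cov(\bar U^2,h).
\]
The function $\E[h\,|\,X_i=\cdot\,]$ has derivative $e_i$, so $\phi'(s)=-\sum_i\E[S_ie_i]$. At $s=0$ we have $e_i=0$. At $s=1$ we have $e_i=b_i^{\sT\nu}-b_i^\nu$, so that $\sum_i\|e_i\|_\infty^2\le L^2r^2$. Therefore
\begin{equation}\label{eq:ends}
\phi'(0)=0,\qquad\phi'(1)\le CWr .
\end{equation}
We expand $\phi''$ into three types of terms.
\begin{itemize}
\item For $i\ne j$, two applications of Lemma~\ref{le:1d}(ii) give $\E[\bar U_i\bar U_jh]=\E[S_iS_j\partial_{ij}V]$.
\item The Poincar\'e inequality of $\nu_i^s$ gives $\Var(\bar U_i^2)\le Ca_i^4$ and $\Var(\E[h\,|\,X_i])\le C\delta^2W^2$. Hence $|\Cov(\bar U_i^2,h)|\le Ca_i^2\delta W$.
\item We have $\Var(U_i)=\E[(S_i')^2+(b_i^s)'S_i^2]$ and $(b_i^s)'=\E[\partial_{ii}V\,|\,X_i]-e_i'$. Integration by parts gives $|\E[e_i'S_i^2]|=|\E[e_i(b_i^sS_i^2-2S_iS_i')]|\le Ca_i^2\delta W$.
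\end{itemize}
Summing these terms and using \eqref{eq:ai}, we obtain
\begin{equation}\label{eq:second}
\phi''(s)\ge\E_{\nu^s}\Gamma(S^s,S^s)-C\delta W^3 .
\end{equation}

\emph{Step 4: Comparison with the target.} By Lemma~\ref{le:sep}, the function $\Gamma(S^s,S^s)-\alpha\|S^s\|^2$ has nonnegative mean under $\pi$ and is $C\delta W^2$-Lipschitz. By \eqref{eq:close}, its mean under $\nu^s$ is at least $-C\delta\Delta W^2/\alpha$. Since $W\le C\Delta/\alpha$, \eqref{eq:second} becomes
\[
\phi''(s)\ge\alpha\,\E_{\nu^s}\|S^s\|^2-\frac{C\delta\Delta}\alpha W^2 .
\]
We integrate over $s$ and use \eqref{eq:BB} and \eqref{eq:ends}. As $W\le\cW_2(\nu^*,\sT\nu)+r$, it follows that
\[
W^2\le2r^2+\frac C\alpha Wr+\frac{C\delta\Delta}{\alpha^2}W^2 .
\]
If $c$ in \eqref{eq:small} is small enough, the last term is at most $W^2/2$, and \eqref{eq:error} follows.

Every stationary $\nu$ has $r(\nu)=0$ and hence equals $\nu^*$. Finally, let $\tilde\nu$ be stationary for $\tilde V$. Then
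\[
\tilde I(\tilde\nu)=\sum_i\E_{\tilde\nu}\big(\E_{\tilde\nu}[\partial_iV-\partial_i\tilde V\,|\,X_i]\big)^2\le\|\nabla\tilde V-\nabla V\|_{L^2(\tilde\nu)}^2,
\]
and $r(\tilde\nu)^2\le C\tilde I(\tilde\nu)$ by Lemma~\ref{le:fields}(ii). This proves the last claim.\qed

\subsection{Proof of Theorem~\ref{th:converse}}

We first prove a defective LSI and then remove the defect. Here $C$ depends only on $L$ and $K$. Set $J_{jj}=0$ and $\rho_j^2=\sum_kJ_{jk}^2$. Condition \eqref{eq:HS} implies (A2) and $\Delta\le L$, so Lemma~\ref{le:fields} is available.

Let $\mu$ have a smooth positive density with respect to $\pi$ that is constant outside a compact set. Write $\mu_j^x$ and $\pi_j^x$ for the conditional laws of the $j$-th coordinate given $x_{-j}$, and define the product measure
\[
\nu^x=\bigotimes_j\pi_j^x .
\]
We have $I:=I(\mu\,|\,\pi)=\sum_jI_j$ with $I_j=\E_\mu I(\mu_j^X\,|\,\pi_j^X)$. Each $\pi_j^x$ is admissible, so $w_j(x):=\cW_2(\mu_j^x,\pi_j^x)$ satisfies $\E_\mu w_j^2\le CI_j$.

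The next lemma says that a sample $X\sim\mu$ looks like a sample from $\nu^X$ to any fixed Lipschitz function. It is modeled on Chatterjee's derivation of mean-field equations by exchangeable pairs \cite{Cha}.

\begin{lemma}\label{le:self}
Let $|\partial_jg|\le a_j$ for all $j$, and let $h(x)=g(x)-\int g\dd\nu^x$. Then $\E_\mu h^2\le C\|a\|^2(1+I)$.
\end{lemma}

\begin{proof}
If $x'$ is obtained by moving $x_j$ by $t$, the drifts of $\pi_k^x$ and $\pi_k^{x'}$ differ by at most $J_{jk}|t|$. Lemma~\ref{le:1d}(i) and Pinsker's inequality give
\begin{equation}\label{eq:move}
\cW_2(\pi_k^x,\pi_k^{x'})\le CJ_{jk}|t|,\qquad\|\nu^x-\nu^{x'}\|_{\rm TV}\le C\rho_j|t| .
\end{equation}
In particular, $h$ is $\ell_j$-Lipschitz in $x_j$, where $\ell_j=a_j+C\sum_kJ_{jk}a_k$ and $\|\ell\|\le C\|a\|$. Decompose $h=\sum_jh_j$ with
\[
h_j(x)=\int\big[g(x_{\le j},y_{>j})-g(x_{<j},y_{\ge j})\big]\,\nu^x(\mathrm dy).
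\]
Fix $j$. Let $\bar x$ be $x$ with $x_j$ replaced by the mean of $\pi_j^x$, and let $R=1+|x_j-\bar x_j|$. Then $\bar x$ is a function of $x_{-j}$, $|h_j|\le Ca_jR$, and $\E_\mu R^2\le C(1+I_j)$.

Define $\bar h_j$ like $h_j$, with $\nu^{\bar x}$ in place of $\nu^x$. These two measures have the same $j$-th marginal, and the integrand is bounded by $a_j|x_j-y_j|$. Thus \eqref{eq:move} gives
\[
|h_j-\bar h_j|\le Ca_jR\min(1,\rho_jR).
\]
The function $R\min(1,\rho_jR)$ is $2$-Lipschitz in $x_j$ and has mean at most $C\rho_j$ under $\pi_j^x$. For fixed $x_{-j}$, the function $\bar h_j$ is $a_j$-Lipschitz in $x_j$ and has mean zero under $\pi_j^x$. Comparing $\mu_j^x$ with $\pi_j^x$, we conclude that
\[
|\E_\mu[h_j\,|\,X_{-j}]|\le Ca_j(\rho_j+w_j).
\]
Now write $h(X)=[h(X)-h(\bar X)]+h(\bar X)$. The first part is bounded by $\ell_jR$, and the second is a function of $X_{-j}$. With $\|h\|_2$ denoting the norm in $L^2(\mu)$, which is finite,
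\[
\E_\mu[hh_j]\le C\ell_ja_j(1+I_j)+C\big(\|h\|_2+\ell_j\sqrt{1+I_j}\big)\,a_j\big(\rho_j+\sqrt{I_j}\big).
\]
Summation over $j$ yields $\|h\|_2^2\le C\|a\|^2(1+I)+C\|h\|_2\|a\|\sqrt{1+I}$, and the claim follows.
\end{proof}

\emph{Step 1: The measure $\nu^X$ is nearly stationary.} Let $\Theta_i(x,t)=\partial_iV(t,x_{-i})-b_i^{\nu^x}(t)$, so that
\[
\tilde I(\nu^x)=\sum_i\int\Theta_i(x,t)^2\,\pi_i^x(\mathrm dt).
\]
Condition on $X_i=t$ and apply Lemma~\ref{le:self} on $\R^{d-1}$, with potential $V(t,\cdot)$ and $g=\partial_iV(t,\cdot)$. Its proof uses only the one-coordinate conditional laws, which are unchanged, and the finiteness of the second moment. The conditional Fisher informations average to at most $I$, and $a_j=J_{ij}$. Hence
\[
\E_\mu\Theta_i(X,X_i)^2\le C\rho_i^2(1+I).
\]
The function $\Theta_i$ is $2L$-Lipschitz in $t$, and $C\rho_i^2$-Lipschitz in $x_i$ by \eqref{eq:move}. Given $X$, draw $X_i'\sim\mu_i^X$ and $T\sim\pi_i^X$ from an optimal coupling, and put $X'=(X_i',X_{-i})$. Then $X'\sim\mu$ and
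\[
|\Theta_i(X,T)|\le|\Theta_i(X',X_i')|+C\rho_i^2|X_i-X_i'|+2L|T-X_i'| .
\]
The right-hand side has second moment at most $C\rho_i^2(1+I)+CI_i$. Summing over $i$ gives $\E_\mu\tilde I(\nu^X)\le C(1+I)$. By Lemma~\ref{le:fields}(iii), also $\E_\mu I(\nu^X\,|\,\pi)\le C(1+I)$.

\emph{Step 2: A defective LSI.} The product measure $\nu^x$ is its own MFVI optimizer, and its potential has a bounded Hessian. Stability thus gives $\cW_2^2(\nu^x,\nu^*)\le K^2I(\nu^x\,|\,\pi)$. Coupling $\mu$ to $\nu^*$ one coordinate at a time and using the convexity of $\cW_2^2$, we find
\[
\cW_2^2(\mu,\nu^*)\le\sum_i\E_\mu\cW_2^2(\mu_i^X,\nu_i^*)\le2\sum_i\E_\mu w_i^2+2\,\E_\mu\cW_2^2(\nu^X,\nu^*)\le C(1+I).
\]
The choice $\mu=\pi$ shows that $\cW_2(\pi,\nu^*)\le C$. Hence $\cW_2^2(\mu,\pi)\le C(1+I)$, and \eqref{eq:HWI} gives $\kl\mu\pi\le C(1+I)$. By approximation, all Lipschitz functions $\varphi$ satisfy
\begin{equation}\label{eq:defect}
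\Ent_\pi(\varphi^2)\le C\,\E_\pi\|\nabla\varphi\|^2+C\,\E_\pi\varphi^2 .
\end{equation}

\emph{Step 3: A weak Poincar\'e inequality.} Write $\mathrm d\pi/\mathrm d\nu^*=e^{-Q}$. As $\nu^*$ is stationary, $\E_{\nu^*}\|\nabla Q\|^2=I(\nu^*\,|\,\pi)\le C$. The field $\nabla Q$ is $3L$-Lipschitz and $\cW_2(\pi,\nu^*)\le C$, so $\E_\pi\|\nabla Q\|^2\le C$. The LSI of $\nu^*$ now gives $-\E_\pi Q=\kl\pi{\nu^*}\le C$. Since $\E_\pi Q_+\le1$, we obtain
\[
\pi(Q<-N)\le C/N,\qquad\pi(Q>M)\le e^{-M}\qquad\text{for }M,N\ge1 .
\]
Let $\varphi$ be bounded and Lipschitz, and put $\chi=\min\{1,(2-Q/M)_+\}$. The Poincar\'e inequality of $\nu^*$ yields
\[
\Var_{\nu^*}(\chi\varphi)\le Ce^{2M}\E_\pi\|\nabla\varphi\|^2+CM^{-2}\|\varphi\|_\infty^2 .
\]
On $\{-N\le Q\le M\}$, we have $\chi=1$ and $\pi\le e^N\nu^*$. Centering $\varphi$ at $\E_{\nu^*}[\chi\varphi]$, we deduce
\[
\Var_\pi(\varphi)\le Ce^{N+2M}\E_\pi\|\nabla\varphi\|^2+C\big(e^NM^{-2}+e^{-M}+N^{-1}\big)\|\varphi\|_\infty^2 .
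\]
Choosing first $N$ and then $M$, we find for each $\varepsilon>0$ a constant $B=B(\varepsilon,L,K)$ such that
\begin{equation}\label{eq:weak}
\Var_\pi(\varphi)\le B\,\E_\pi\|\nabla\varphi\|^2+\varepsilon\|\varphi\|_\infty^2 .
\end{equation}

\emph{Step 4: Tightening.} We combine \eqref{eq:defect} and \eqref{eq:weak} as in \cite{RW}. Let $\varphi$ have median zero, $\E_\pi\varphi^2=1$ and $\E_\pi\|\nabla\varphi\|^2\le1$. By \eqref{eq:defect}, $\E_\pi[\varphi^2\log_+\varphi^2]\le C$. Hence there is $A=A(L,K)$ such that the truncation $\varphi_A$ of $\varphi$ at $\pm A$ satisfies $\E_\pi\varphi_A^2\ge1/2$. As $\varphi_A$ has median zero, $\Var_\pi(\varphi_A)\ge1/4$. Applying \eqref{eq:weak} with $\varepsilon=1/(8A^2)$ gives $\E_\pi\|\nabla\varphi\|^2\ge1/(8B)$. Thus $\pi$ satisfies a Poincar\'e inequality with constant $\max(1,8B)$. Together with \eqref{eq:defect} and Rothaus' lemma, this gives the LSI.\qed

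\section{Proof of Differentiability}\label{sec:diff}

We prove Theorem~\ref{th:response}. Here $C$ depends on $L$ and $\alpha$, and $b_i^*=b_i^{\nu^*}$.

\emph{Step 1: The linearized equation.} Theorem~\ref{th:stable} gives $\cW_2(\nu_t,\nu^*)\le C|t|$. For $t\ne0$, the $i$-th marginal of $\nu_t$ has drift $b_i^*-tk_i^t$, where
\[
k_i^t=f_i'-(b_i^{\nu_t}-b_i^*)/t,
\]
and $b_i^{\nu_t}$ is formed with the unperturbed potential $V$. By Lemma~\ref{le:fields}(i), $\max_i\|k_i^t\|_\infty\le C\delta$ and $\sum_i\|k_i^t\|_\infty^2\le C$. Lemma~\ref{le:1d}(ii) provides a separable field $S^t$ of size at most $C$ with $(b_i^*S_i^t-(S_i^t)')'=k_i^t$.

The measure $\nu_t$ is the tilt of $\nu^*$ by $t$ times a uniformly Lipschitz function with gradient $k^t$. For Lipschitz $\zeta$, it follows that
\begin{equation}\label{eq:expand}
\E_{\nu_t}\zeta-\E_{\nu^*}\zeta=t\,\E_{\nu^*}\langle S^t,\nabla\zeta\rangle+O(t^2).
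\end{equation}
The error may depend on $d$, but it depends on $\zeta$ only through its Lipschitz constant. Applying \eqref{eq:expand} to $\zeta(x)=\partial_iV(s,x_{-i})$ gives, uniformly in $s$,
\[
k_i^t(s)=f_i'(s)-\E_{\nu^*}\Big[\sum_{j\ne i}\partial_{ij}V\,S_j^t\,\Big|\,X_i=s\Big]+O(t).
\]
By the Arzel\`a--Ascoli theorem, any sequence $t\to0$ has a subsequence along which $S^t$ and its first derivative converge locally uniformly. The equation shows that the second derivatives converge as well. Since $(b_i^*)'=\E_{\nu^*}[\partial_{ii}V\,|\,X_i]$, the limit $S$ solves \eqref{eq:ODE}, and it has size at most $C$.

Fix a field $R$ of size at most $C$ solving \eqref{eq:ODE} with $g$ in place of $f$. Testing each equation against the other solution gives
\begin{equation}\label{eq:lambda}
\lambda:=\E_{\nu^*}\langle R,\nabla f\rangle=\E_{\nu^*}\Gamma(S,R)=\E_{\nu^*}\langle S,\nabla g\rangle .
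\end{equation}
The number $\lambda$ does not depend on the subsequence. By \eqref{eq:expand} with $\zeta=g$, the derivative exists and equals $\lambda$.

\emph{Step 2: The residual under $\pi$.} We claim that
\begin{equation}\label{eq:residual}
\Var_\pi(H_S-f)\le C\delta\Delta .
\end{equation}
This says that $S$ nearly solves the Helffer--Sj\"ostrand equation \cite{HS} for $\pi$. For a vector field $Z$, let $(\mathcal NZ)_j(x)=Z_j(x)-\E_{\nu^*}[Z_j\,|\,X_j=x_j]$. Then $\mathcal N$ is a contraction of $L^2(\nu^*;\R^d)$. If $Z$ is $C^1$ and $\ell$-Lipschitz, then $\mathcal NZ$ is $2\ell$-Lipschitz, because the subtracted field has a diagonal Jacobian with entries bounded by $\ell$. Together with \eqref{eq:apriori}, this gives
\begin{equation}\label{eq:transfer}
\|\mathcal NZ\|_{L^2(\pi)}\le\|\mathcal NZ\|_{L^2(\nu^*)}+C\ell\Delta .
\end{equation}
Differentiating $H_S$ and using \eqref{eq:ODE}, we find
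\[
\partial_j(H_S-f)=S_j'\,(\mathcal N\nabla V)_j+\big(\mathcal N(\nabla^2V\,S)\big)_j .
\]
Lemma~\ref{le:fields}(iii) and \eqref{eq:transfer} give $\|\mathcal N\nabla V\|_{L^2(\pi)}\le C\Delta$. The first term therefore has norm at most $C\delta\Delta$ in $L^2(\pi;\R^d)$.

For the second term, we use a finite difference with a long step $\tau>0$. By (A3),
\[
\Big\|\nabla^2V(x)S(x)-\frac{\nabla V(x+\tau S(x))-\nabla V(x)}\tau\Big\|\le C\delta\tau .
\]
Under $\nu^*$, the vector $X+\tau S(X)$ has independent coordinates with variances at most $C(1+\delta\tau)^2$. Applying Lemma~\ref{le:fields}(iii) to this vector and to $X$, we obtain
\[
\|\mathcal N(\nabla^2V\,S)\|_{L^2(\nu^*)}\le C\delta\tau+C\Delta(1+\delta\tau)/\tau .
\]
The infimum over $\tau$ is at most $C\sqrt{\delta\Delta}$. The field $\nabla^2V\,S$ is $C\delta$-Lipschitz by Lemma~\ref{le:sep}, so \eqref{eq:transfer} gives the same bound in $L^2(\pi)$. The Poincar\'e inequality of $\pi$ now yields \eqref{eq:residual}. The same argument applies to $H_R-g$.

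\emph{Step 3: Conclusion.} By bilinearity and Lemma~\ref{le:sep}(i),
\[
\Cov_\pi(f,g)=\E_\pi\langle R,\nabla f\rangle+\E_\pi\langle S,\nabla g\rangle-\E_\pi\Gamma(S,R)+\Cov_\pi(f-H_S,\,g-H_R).
\]
The last term is at most $C\delta\Delta$ in absolute value, by Step~2. The first three integrands are $C\delta$-Lipschitz, by Lemma~\ref{le:sep}(ii) and since $f,g$ are spread. By \eqref{eq:apriori} and \eqref{eq:lambda}, each of their means is within $C\delta\Delta$ of $\lambda$. Hence $|\Cov_\pi(f,g)-\lambda|\le C\delta\Delta$.\qed

\section{Proof of Sharpness}\label{sec:sharp}

We prove Theorem~\ref{th:sharp}. The idea is to find an event that is typical for the mean-field approximation of a Gaussian but very rare for the Gaussian itself, and to place a double well on that event. All constants in this section are absolute.

\emph{Step 1: Construction.} Let $D$ be a large integer and $M=ND$, where the integer $N$ is fixed in Step~2. Write $x=(z,y)$, where $z$ consists of $M$ blocks of $D$ coordinates and $y\in\R^D$. Let $s_k=D^{-1/2}\sum_{i\in\text{block }k}z_i$, and let $\pi_0$ be the Gaussian measure with potential
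\[
V_0=\tfrac12\|x\|^2+\tfrac{99}2\sum_{k\le M}s_k^2 .
\]
Fix a smooth, odd, bounded function $\psi$ with bounded derivatives of all orders, $0\le\psi'\le1$, and $\psi(t)=t$ on $[-3,3]$. Set
\[
\tilde s_k=D^{-1/2}\sum_{i\in\text{block }k}\psi(z_i),\qquad q=\frac1M\sum_k\tilde s_k^2,\qquad m=\frac1D\sum_i\psi(y_i).
\]
Choose a smooth even function $\chi:\R\to[0,1]$ that vanishes on $[-\frac14,\frac14]$ and equals one outside $[-\frac12,\frac12]$. The target $\pi$ is defined by
\[
V=V_0-P,\qquad P=D\,\chi(q)\,\chi(m).
\]

\emph{Step 2: The LSI.} The measure $\pi_0$ satisfies LSI$(1)$, and $\E_{\pi_0}s_k^2=1/100$. The variable $\tilde s_k-s_k$ is centered by symmetry. By the Poincar\'e inequality, its variance is at most $\mathbb P(|\mathcal N(0,1)|>3)<0.003$. Thus $\E_{\pi_0}\sqrt q\le0.2$. Since $\sqrt q$ is $M^{-1/2}$-Lipschitz, Gaussian concentration gives $\pi_0(q\ge\frac14)\le e^{-M/25}$.

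The function $F=P+\|\nabla P\|^2$ is bounded by $C_1D\,\mathbf 1_{\{q\ge1/4\}}$, with $C_1$ independent of $N$. Fix $N\ge25(2C_1+1)$. Then
\[
\varepsilon:=\log\E_{\pi_0}e^{2F}\le e^{-D},\qquad1\le Z:=\E_{\pi_0}e^P\le e^\varepsilon .
\]
As $\pi\ge\pi_0/Z$, the total variation distance between $\pi$ and $\pi_0$ is at most $e^{-D}$.

We continue with the perturbation argument of Aida and Shigekawa \cite{AS}. Let $\E_\pi\varphi^2=1$, and put $\mathcal D=\E_\pi\|\nabla\varphi\|^2$ and $\varphi_0=\varphi e^{P/2}/\sqrt Z$. The LSI of $\pi_0$ and the entropy inequality give
\[
\Ent_{\pi_0}(\varphi_0^2)\le4\mathcal D+\E_\pi[F\varphi^2],\qquad2\,\E_\pi[F\varphi^2]\le\Ent_{\pi_0}(\varphi_0^2)+\varepsilon .
\]
Hence $\Ent_{\pi_0}(\varphi_0^2)\le8\mathcal D+\varepsilon$. Using $P\ge0$ and $\log Z\le\varepsilon$, we get $\Ent_\pi(\varphi^2)\le8\mathcal D+2\varepsilon$.

If $\varphi$ vanishes on a set of $\pi$-measure at least $1/2$, then $\Ent_\pi(\varphi^2)\ge\log2$, and so $1\le16\mathcal D$ for large $D$. Applying this to the positive and negative parts of a function minus its median gives a Poincar\'e inequality with constant $16$. Rothaus' lemma then yields $\Ent_\pi(\varphi^2)\le56\mathcal D$, which is LSI$(1/28)$.

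\emph{Step 3: Two optimizers.} Up to a constant, the MFVI objective is $\mathcal J(\nu)=\kl\nu{\pi_0}-\E_\nu P$. Among product measures, $\kl\nu{\pi_0}$ is minimized by the centered Gaussian $\nu_0$ with variances $(1+99/D)^{-1}$ for $z_i$ and $1$ for $y_i$. Denote the minimum by $\mathcal J_0$.

Let $\nu_1$ be $\nu_0$ with every $y_i$ shifted by one, so that $\kl{\nu_1}{\pi_0}=\mathcal J_0+D/2$. For large $D$, both $q$ and $m$ have mean at least $0.9$ under $\nu_1$, while $\sqrt q$ and $m$ have variance at most $1/D$. Hence $\E_{\nu_1}P\ge3D/4$ and $\mathcal J(\nu_1)\le\mathcal J_0-D/4$.

Any optimizer $\nu$ must therefore satisfy $\E_\nu P\ge D/4$, which implies $\nu(|m|>\frac14)\ge\frac14$. Since $\Var_\nu(m)\le\|\psi\|_\infty^2/D$, we have $|\E_\nu m|\ge1/8$ for large $D$. The reflection $y\mapsto-y$ preserves $V$ and produces a second optimizer $\nu'$ with $\E_{\nu'}m=-\E_\nu m$. As $m$ is $D^{-1/2}$-Lipschitz, $\cW_2(\nu,\nu')\ge\sqrt D/4$.

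\emph{Step 4: Verification of Assumption~\ref{ass}.} The quadratic part satisfies the assumption with row norms at most $99D^{-1/2}$, so it remains to bound the contribution of $P$. Let $\Pi$ map $p$ to its $M+1$ block sums divided by $\sqrt D$, counting $y$ as one block. Then $\|\Pi\|=1$ and $\|\Pi e_i\|=D^{-1/2}$. With $\psi$ applied coordinatewise, $P=\Omega\circ\psi$, where
\[
\Omega(p)=D\,\omega(\Pi p/\sqrt D),\qquad\omega(w,m)=\chi(\|w\|^2/N)\,\chi(m).
\]
The first three derivatives of $\omega$ are bounded in operator norm, uniformly in $D$. Therefore $|\partial_i\Omega|\le C$ and
\[
|\nabla^2\Omega[u,v]|\le C\|\Pi u\|\|\Pi v\|,\qquad|\nabla^3\Omega[u,v,w]|\le CD^{-1/2}\|\Pi u\|\|\Pi v\|\|\Pi w\| .
\]
It follows that $\partial_iP$ and $\partial_{ii}P$ are bounded, which gives (A1), and that $\delta_i\le CD^{-1/2}$.

For (A2), the relevant Jacobian has off-diagonal entries $\psi'(t_i)\psi'(x_j)\,\partial_{ij}\Omega(\psi(t_i,x_{-i}))$. Replacing $t_i$ by $x_i$ in the argument of $\Omega$ changes the $i$-th row by at most $CD^{-3/2}$, because $\psi$ is bounded. There are at most $CD^2$ rows, so the total change has bounded Frobenius norm. The resulting matrix has bounded operator norm since $\nabla^2\Omega$ does.

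For (A3), let $u,w$ be unit vectors. With products taken coordinatewise,
\begin{align*}
\nabla^3P[v,u,w]={}&\nabla^3\Omega[\psi'v,\psi'u,\psi'w]+\nabla^2\Omega[\psi'v,\psi''uw]\\
&+\nabla^2\Omega[\psi''vu,\psi'w]+\nabla^2\Omega[\psi''vw,\psi'u]+\langle\nabla\Omega,\psi'''vuw\rangle .
\end{align*}
The first two terms are at most $CD^{-1/2}\|v\|$, because $\|\Pi(\psi''uw)\|\le CD^{-1/2}\sum_i|u_iw_i|$. The last three are at most $C\|v\|_\infty$.

Given $\delta$, take $D=\lceil C_2/\delta^2\rceil$ with $C_2$ large. The construction uses $(ND+1)D\le C\delta^{-4}$ coordinates, so $\delta\Delta\le C$. Appending independent standard Gaussian coordinates preserves all the claimed properties.\qed

\section{Technical Lemmas}\label{sec:tech}

In this section, $C$ depends only on $L$.

\begin{lemma}\label{le:1d}
Let $b$ and $\tilde b$ be admissible.
\begin{itemize}
\item[(i)] The measure $m_b$ satisfies {\rm LSI}$(1/C)$. Moreover, $\Var(m_b)+\int|b|\dd m_b\le C$ and $\cW_2^2(m_{\tilde b},m_b)+\kl{m_{\tilde b}}{m_b}\le C\|\tilde b-b\|_\infty^2$.
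\item[(ii)] Let $U\in C^1(\R)$ have bounded derivative $u$, and let $\bar U=U-\int U\dd m_b$. There is a solution $S$ of $bS-S'=\bar U$ with $\|S\|_\infty+\|S'\|_\infty+\|S''\|_\infty\le C\|u\|_\infty$. If $\zeta$ and $\zeta'$ grow polynomially, then
\[
\int\bar U\zeta\dd m_b=\int S\zeta'\dd m_b,\qquad\Var_{m_b}(U)=\int\big((S')^2+b'S^2\big)\dd m_b .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B$ be a primitive of $b$, and let $\hat B(t)$ be its average over $[t-L^2,t+L^2]$. Admissibility gives $\hat B''\ge1/(2L)$ and $|\hat B-B|\le L^5$. The LSI follows from the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite{BGL}. The other bounds follow from \eqref{eq:OV}, from $\int b^2\dd m_b=\int b'\dd m_b\le L$, and from $I(m_{\tilde b}\,|\,m_b)\le\|\tilde b-b\|_\infty^2$.

(ii) Translate so that $b(0)=0$. Then $|b(t)|\le L|t|$ and $tb(t)\ge t^2/L-L|t|$. The identity $\int tb(t)\dd m_b=1$ gives $\int t^2\dd m_b\le C$, and so $|\bar U(t)|\le C\|u\|_\infty(1+|t|)$. Define
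\[
S(t)=\int_0^\infty\bar U(t+s)\,k(t,s)\dd s,\qquad k(t,s)=e^{B(t)-B(t+s)} .
\]
Then $bS-S'=\bar U$. For $t\ge0$, we have $k(t,s)\le e^{Ls-ts/L-s^2/(2L)}\le Ce^{-s(1+t/L)}$. Hence $\int s^jk\dd s\le C(1+t)^{-j-1}$ for $j=0,1,2$, and $|S(t)|\le C\|u\|_\infty$. Moreover,
\[
|S'(t)|=\Big|\int_0^\infty\big[u(t+s)-\bar U(t+s)\big(b(t+s)-b(t)\big)\big]k(t,s)\dd s\Big|\le\frac{C\|u\|_\infty}{1+t}.
\]
The bound on $S''=b'S+bS'-u$ follows. The case $t\le0$ is symmetric, since $\bar U$ is centered. The first identity is an integration by parts. For the second, take $\zeta=U$, substitute $u=b'S+bS'-S''$, and integrate by parts once more.
\end{proof}

\begin{lemma}\label{le:fields}
Let $V\in C^2$ satisfy {\rm(A1)} and {\rm(A2)}. Then $\|\nabla^2V\|\le2L$, and the following hold for $\nu,\nu'\in\cQ$.
\begin{itemize}
\item[(i)] $\|b_i^\nu-b_i^{\nu'}\|_\infty\le\delta_i\cW_2(\nu,\nu')$ and $\sum_i\|b_i^\nu-b_i^{\nu'}\|_\infty^2\le L^2\cW_2^2(\nu,\nu')$.
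\item[(ii)] $r(\nu)^2\le C\,\kl\nu{\sT\nu}\le C\tilde I(\nu)$ and $\tilde I(\sT\nu)\le L^2r(\nu)^2$.
\item[(iii)] $\sum_i\E_\nu\Var_\nu(\partial_iV\,|\,X_i)\le\sum_j\delta_j^2\Var(\nu_j)$. If the marginals of $\nu$ are admissible, then $I(\nu\,|\,\pi)\le\tilde I(\nu)+C\Delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The Jacobian of the map in (A2) at $x=t$ is the off-diagonal part of $\nabla^2V(t)$, which gives the Hessian bound. For (i), evaluate that map along an optimal coupling of $\nu$ and $\nu'$, take expectations, and then take the supremum over each $t_i$. The first claim in (ii) follows from the LSI of $\sT\nu$, and the second from (i).

For (iii), let $X^{(j)}$ be $X$ with its $j$-th coordinate resampled. The Efron--Stein inequality bounds the left-hand side by
\[
\frac12\sum_j\E\sum_{i\ne j}\big(\partial_iV(X)-\partial_iV(X^{(j)})\big)^2\le\frac12\sum_j\delta_j^2\,\E(X_j-X_j^{(j)})^2 .
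\]
Finally, conditioning on $X_i$ shows that $I(\nu\,|\,\pi)=\tilde I(\nu)+\sum_i\E_\nu\Var_\nu(\partial_iV\,|\,X_i)$.
\end{proof}

\begin{lemma}\label{le:sep}
Let Assumption~\ref{ass} and {\rm LSI}$(\alpha)$ hold, and let $S,R$ be separable fields of size at most $\kappa$.
\begin{itemize}
\item[(i)] For Lipschitz $\zeta$, we have $\Cov_\pi(\zeta,H_S)=\E_\pi\langle\nabla\zeta,S\rangle$. Moreover, $\Cov_\pi(H_S,H_R)=\E_\pi\Gamma(S,R)$ and $\E_\pi\Gamma(S,S)\ge\alpha\,\E_\pi\|S\|^2$.
\item[(ii)] The field $\nabla^2V\,S$ is $C\delta\kappa$-Lipschitz. The functions $\Gamma(S,R)$ and $\langle S,R\rangle$ are $C\delta\kappa^2$-Lipschitz. The last bound uses only the first derivatives of $S$ and $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two identities are integrations by parts, using $\partial_jH_S=-S_j''+S_j'\partial_jV+(\nabla^2V\,S)_j$. Choose $\zeta$ with $\nabla\zeta=S$. The Cauchy--Schwarz and Poincar\'e inequalities give
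\[
(\E_\pi\|S\|^2)^2=\Cov_\pi(\zeta,H_S)^2\le\alpha^{-1}\,\E_\pi\|S\|^2\;\E_\pi\Gamma(S,S).
\]

(ii) The Jacobian of $\nabla^2V\,S$ is $\nabla^3V[S,\cdot,\cdot]+\nabla^2V\operatorname{diag}(S')$, whose norm is at most $4L\delta\kappa$. Since $\|R\|\le\kappa$, $\|\operatorname{diag}(R')\|\le\delta\kappa$ and $\|\nabla^2V\,S\|\le2L\kappa$, the function $\langle\nabla^2V\,S,R\rangle$ is $C\delta\kappa^2$-Lipschitz. The $i$-th partial derivatives of $\sum_jS_j'R_j'$ and $\langle S,R\rangle$ are bounded by $2\delta\kappa\sigma_i$, and $\sum_i\sigma_i^2\le\kappa^2$.
\end{proof}

\end{document}
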